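\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\C{\mathbf{C}}
\newcommand\pthree{\mathbf{P}^3}
\newcommand\gin{\operatorname{gin}}
\newcommand\ord{\operatorname{ord}}
\newcommand\p{\partial}
\newcommand\done{\hfill$\diamond$\par\medskip}
\newcommand\head[1]{\par\smallskip\noindent{\bf #1}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Short Proof of the Connectedness\\ of Space Curve Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $S=\C[x_1,x_2,x_3,x_4]$ be the coordinate ring of $\pthree$, with the reverse lexicographic order on monomials. By a theorem of Galligo ([Ga], see also [Ei, \S15.9]), a homogeneous ideal $I\subset S$ has the same initial ideal in all coordinate systems belonging to a dense Zariski open set. This {\bf generic initial ideal} $\gin(I)$ is {\bf Borel-fixed}: if $M$ is a monomial, $x_jM\in\gin(I)$ and $i<j$, then $x_iM\in\gin(I)$.

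Irreducibility puts further conditions on a generic initial ideal. The classical one is due to Gruson and Peskine ([GP]).

\begin{theorem}[Gruson--Peskine]\label{GP}
Let $\Gamma$ be a general plane section of a reduced, irreducible curve in $\pthree$, and write
$\gin(I_\Gamma)=(x_1^s,\,x_1^{s-1}x_2^{\lambda_{s-1}},\dots,x_2^{\lambda_0})$.
Then $\lambda_i-\lambda_{i+1}$ is $1$ or $2$ for $0\le i<s-1$.
\end{theorem}

Cook ([C]) attached to the curve $C$ itself one such sequence for each $k\ge0$. These {\bf invariants} of $C$ are given by
$$s_k=\min\{i \mid x_1^ix_3^k\in\gin(I_C)\},\qquad
\mu_i(k)=\min\{j\mid x_1^ix_2^jx_3^k\in\gin(I_C)\}.$$
They are finite because a general line misses $C$. The number $s_0$ is the least degree of a surface containing $C$, and we have $s_k\le s_0$ and $\mu_{s_k}(k)=0$. For large $k$ one recovers $s$ and the $\lambda_i$. We will prove the main theorem of [C] in full.

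\begin{theorem}[Connectedness]\label{main}
If $C\subset\pthree$ is a reduced, irreducible, non-degenerate curve, then for every $k\ge0$
$$\mu_{i+1}(k)+1\le\mu_i(k)\le\mu_{i+1}(k)+2\qquad(0\le i<s_k-1).$$
If $s_k<s_0$, then also $\mu_{s_k-1}(k)\le2$.
\end{theorem}

Decker and Schreyer pointed out an error in the original proof ([DS, \S4]; see the accounts in [A2] and [AT]). One difficulty is that \S1.2 of [C] computes the generic initial ideal of an ideal quotient by a power of a linear form as if that form were generic for the quotient, which depends on it. Amasaki ([A1]) proved the displayed inequalities for those $k$ with $s_k=s_0$. Alzati and Tortora ([AT]) recast his argument geometrically, extended it to varieties of codimension two, and noted that it also covers $k=1$. These arguments need a surface of low degree through $C$. We know of no earlier complete proof of Theorem~\ref{main}.

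The only result about initial ideals that we quote is Galligo's theorem, and we apply it only to the ideal of the curve. We need no syzygies of Borel-fixed ideals, no general position theorem, and no case of Theorem~\ref{GP}.

Section 1 contains the proof. A jump of three or more in the invariants gives a common factor of certain binary forms on the generic line. Differentiation shows that this factor is the restriction of a fixed form $X$, and that $X$ is already a common factor on the generic plane. A dimension count then forces $X$ to vanish on $C$. Section 2 records two consequences.

The plan of finding a common factor and showing that it does not move is Cook's. The operators in Proposition~\ref{fixed} come from the differential method of Strano ([S]) and Green, and that proposition takes the place of a result of Green ([C, Proposition 7], see also [F]). Taking the common factor on a line follows [AT]. Propositions~\ref{split} and~\ref{count} are the steps we believe to be new.

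\section{Proof of the Connectedness Theorem}

Throughout this section $I\subset S$ is a homogeneous ideal, and $e\ge1$ and $n,k\ge0$ are integers such that
\begin{equation}\tag{$*$}
x_1^{e}x_2^{n}x_3^k\in\gin(I),\qquad
x_1^{e-1}x_2^{n+2}x_3^k\notin\gin(I).
\end{equation}
For a curve with $\mu_{e-1}(k)\ge\mu_e(k)+3$, this holds with $n=\mu_e(k)$. We put
$$d=e+n,\qquad m=d+k,$$
and we will produce a nonzero form of degree $e$ which is a zero divisor on $S/I$.

\subsection{A description of the invariants by binary forms}

Let $K=\C(a_1,a_2,b_1,b_2,b_3)$ be a field of rational functions, and write $S_K$ and $I_K$ for the extensions of $S$ and $I$ to $K$. The forms
$$y=x_3+a_1x_1+a_2x_2,\qquad z=x_4+b_1x_1+b_2x_2+b_3x_3$$
define the generic plane $H=\{z=0\}$ and the generic line $\ell=\{y=z=0\}$ in it. Their coordinate rings are
$$R=S_K/(z)=K[x_1,x_2,y],\qquad B=R/(y)=K[x_1,x_2],$$
and we also regard $B$ as a subring of $R$. Subscripts on rings and ideals denote degrees, and dimensions are taken over $K$.

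The derivations $\p_{a_i}=\p/\p a_i$ and $\p_{b_i}=\p/\p b_i$ act on $S_K$, with $x_1,\dots,x_4$ as constants. They preserve $I_K$, since $I_K$ is spanned by forms with complex coefficients.

\head{Definition.} Let $J$ be the image of $I_K$ in $R$, and let $L$ be the image of the ideal $(J:y^k)$ in $B$.

\begin{lemma}\label{dictionary}
$\dim L_t$ is the number of monomials $x_1^ix_2^{t-i}x_3^k$ in $\gin(I)$.
\end{lemma}

\head{Proof.}
Multiplication by $y^k$ identifies $L_t$ with
$$\bigl(J_{t+k}\cap(y^k)\bigr)\big/\bigl(J_{t+k}\cap(y^{k+1})\bigr).$$
So $\dim L_t$ is the difference of the ranks of the maps from $(I_K)_{t+k}$ to $R/(y^{k+1})$ and to $R/(y^k)$. The matrices of these maps have entries in $\C[a,b]$, so the ranks do not change when $a,b$ are given general complex values. The ranks then depend only on the flag $\ell\subset H$. This flag is general, so we may choose general coordinates in which it is $\{x_3=x_4=0\}\subset\{x_4=0\}$.

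In the reverse lexicographic order, a form has initial monomial $x_1^ix_2^{t-i}x_3^k$ exactly when it is congruent modulo $(x_3^{k+1},x_4)$ to $x_3^kg$, where $g$ is a binary form with initial monomial $x_1^ix_2^{t-i}$. The dimension of a space of binary forms is the number of its initial monomials, and the lemma follows.
\done

\begin{lemma}\label{factor}
There is a nonzero $P\in B_e$ with $L_d=PB_n$ and $L_{d+1}=PB_{n+1}$.
\end{lemma}

\head{Proof.}
Let $t=d$ or $d+1$. By $(*)$ and Borel-fixedness, $x_1^ix_2^{t-i}x_3^k\in\gin(I)$ if and only if $i\ge e$. Thus $\dim L_d=n+1$ and $\dim L_{d+1}=n+2$. Since $B_1L_d\subset L_{d+1}$, it is enough to show that a space $U$ of binary forms of one degree, with $\dim U=n+1$ and $\dim B_1U\le n+2$, equals $PB_n$ for some form $P$.

This is clear for $n=0$. For $n>0$ we have $\dim(x_1U\cap x_2U)\ge n$, and each element of this intersection is $x_1x_2u$ with $x_1u,\,x_2u\in U$. So there is an $n$-dimensional space $U'$ with $B_1U'\subset U$. By induction $U'=PB_{n-1}$. Hence $PB_n\subset U$, and the two spaces have the same dimension.
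\done

\subsection{Splitting off a fixed factor}

\begin{proposition}\label{fixed}
After multiplication by an element of $K^*$, $P$ is the restriction to $\ell$ of a form $X\in S_e$ with complex coefficients.
\end{proposition}

\head{Proof.}
Let $\delta$ be one of the three derivations
$$x_1\p_{a_2}-x_2\p_{a_1},\qquad x_1\p_{b_2}-x_2\p_{b_1},\qquad x_1\p_{b_3}-x_3\p_{b_1}.$$
It preserves $I_K$, raises degrees by one, and kills $y$, $z$ and all the $x_i$. It therefore acts on $B=S_K/(y,z)$ and maps $L_d$ into $L_{d+1}$. In particular $x_1^n\delta P=\delta(x_1^nP)$ is divisible by $P$.

Now set $x_1=1$, so that $p=P(1,x_2)$ divides $\delta p$ in $K[x_2]$. Scale $P$ so that $p$ is a primitive polynomial over $\C[a,b]$. The ring $\Lambda=\C[a,b][x_2]$ is stable under $\delta$, and by Gauss's lemma $p$ divides $\delta p$ in $\Lambda$. Solving $y=z=0$ for $a_1,b_1$ instead of $x_3,x_4$, we see that $\Lambda$ is also the polynomial ring
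$$\Lambda=\C[x_2,x_3,x_4,a_2,b_2,b_3].$$
In these variables our three derivations are the partial derivatives with respect to $a_2$, $b_2$ and $b_3$. A polynomial can divide one of its partial derivatives only if that derivative is zero. Hence $p$ equals a polynomial $X_0\in\C[x_2,x_3,x_4]$.

Restriction to the generic line does not lower the degree of a complex polynomial, so $\deg X_0=\deg p\le e$. Take for $X$ the homogenization of $X_0$ to degree $e$.
\done

\head{Note.} If $I$ is the ideal of a reduced, irreducible curve and $s_0\le d+1$, we could stop here. An irreducible form $F\in I$ of degree $s_0$ restricts to an element of $L$, hence to a multiple of $P$. So $X$ divides $F$, and $e=s_0$. This is the range reached in [A1] and [AT].

\medskip
We use the letter $X$ for the image of $X$ in $R$ as well.

\begin{proposition}\label{split}
{\rm(a)} $J_m\cap(X,y^k)\subset(X)$.

{\rm(b)} $\dim\bigl(J_m\cap(X)\bigr)\ge\binom{k+2}{2}$.
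\end{proposition}

\head{Proof.}
As $P\ne0$, $y$ is not a zero divisor on $R/(X)$. For a form $F\in R$, let its {\bf order} $\ord F$ be the largest $j$ with $F\in(X,y^j)$, or $\infty$ if $F\in(X)$. Choose $\gamma\in\C$ so that $h=x_2+\gamma x_1$ does not divide $P$. Then $h$ is not a zero divisor on $R/(X,y)=B/(P)$, so multiplication by $h$ preserves orders.

The derivations $\p_{a_1}$ and $\p_{a_2}$ kill $z$. Thus they act on $R$, preserving $J$ and killing $X$. Put $D=\p_{a_2}+\gamma\p_{a_1}$, so that $Dy=h$ and
\begin{equation}\label{euler}
(yD-ch)(y^jG)=(j-c)\,h\,y^jG+y^{j+1}DG
\end{equation}
for all integers $c$ and $j\ge0$. Reading this modulo $X$, we see that $yD-ch$ preserves every finite order other than $c$. Taking $c=0$, we see that $D$ lowers every finite positive order by exactly one.

Let
$$r=\min\{\ord F-k\mid F\in J_m\cap(y^k)\}.$$
Since $L_d\subset(P)$, we have $1\le r\le\infty$. We will show that $r=\infty$. Below, $y^\infty$ means $0$.

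\head{Claim 1.} Let $t=m$ or $m+1$, let $0\le c\le k$, and let $q\in B_{t-e-c}$. Then $J_t$ contains a form congruent to $y^cXq$ modulo $(y^{c+1}X,\ y^{c+r})$.

\head{Proof of Claim 1.} The case $t=m+1$ follows from the case $t=m$ on multiplying by $x_1$ and $x_2$. For $t=m$ we use descending induction on $c$.

Let $c=k$. As $Pq\in L_d$, there is a form $y^kF\in J_m$ with $F\equiv Pq$ modulo $y$. By the definition of $r$ we can write $F=XQ+y^rG$, and then $Q\equiv q$ modulo $y$, as required.

Now suppose that $c\ge1$ and that $F\in J_m$ is congruent to $y^cXq$ modulo $(y^{c+1}X,\,y^{c+r})$. For $i=1,2$,
$$\p_{a_i}F\equiv c\,y^{c-1}X\,x_iq\quad\text{modulo }(y^cX,\ y^{c-1+r}).$$
The forms $x_iq$ span $B_{m-e-c+1}$, so the claim holds for $c-1$.

\head{Claim 2.} If $c\ge0$ and $c>k-r$, then no form in $J_{m+1}\cap(y^c)$ has order $k$.

\head{Proof of Claim 2.} Otherwise take such a form $y^cG$ with $c$ as large as possible. Then $c\le k$ and $\ord G=k-c$. If $c=k$, then $G$ restricts to an element of $L_{d+1}$ not divisible by $P$, contrary to Lemma~\ref{factor}.

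If $c<k$, then $G\equiv Xq$ modulo $y$ for some $q\in B_{m+1-e-c}$. Subtract from $y^cG$ the form given by Claim 1. That form has order at least $c+r>k$, so the difference still has order $k$. But the difference is divisible by $y^{c+1}$, contrary to the choice of $c$. This proves the claim.

\medskip
Suppose that $r$ is finite, and take $F\in J_m\cap(y^k)$ of order $k+r$. Then $D^rF$ has order $k$. Since $k\ne k-r$, so does
$$G=\bigl(yD-(k-r)h\bigr)D^rF\in J_{m+1}.$$
If $r>k$, this contradicts Claim 2 with $c=0$. If $r\le k$, then $y^{k-r}$ divides $D^rF$, so $y^{k-r+1}$ divides $G$ by (\ref{euler}). This again contradicts Claim 2. Therefore $r=\infty$.

Claim 2 now says that no form in $J_{m+1}$ has order $k$. If $F\in J_m$ had finite order $j\ge k$, then $hD^{j-k}F$ would be such a form. This proves (a).

Claim 1 now gives forms $y^cXQ\in J_m$, for $0\le c\le k$, in which $Q$ modulo $y$ is any prescribed element of $B_{n+k-c}$. Hence
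$$\dim\bigl(J_m\cap(X)\bigr)\ge\sum_{c=0}^k(n+k-c+1)\ge\binom{k+2}{2},$$
which is (b).
\done

\subsection{A dimension count and the end of the proof}

\begin{proposition}\label{count}
$X$ is a zero divisor on $S/I$.
\end{proposition}

\head{Proof.}
Suppose not. Then $I\cap(X)=XI$, and the same holds over $K$. Let $W$ be the image of $J_m$ in $R/(X)$. Put
$$V=\sum_{c=0}^e y^{e-c}z^c\,(I_K)_m\ \subset\ (I_K)_{m+e},$$
and let $U$ be the image of $V$ in $S_K/(X)$. We bound $\dim U$ from both sides, filtering by powers of $z$.

For $0\le c<e$, the quotient $\bigl(V\cap(z^c)\bigr)/\bigl(V\cap(z^{c+1})\bigr)$, viewed inside $R$, contains $y^{e-c}J_m$. Also $V\cap(z^e)$ contains $z^e(I_K)_m$. So $\dim V\ge e\dim J_m+\dim(I_K)_m$. The kernel of $V\to U$ lies in $X(I_K)_m$, and therefore
\begin{equation}\label{lower}
\dim U\ge e\dim J_m.
\end{equation}

For $c\ge0$, let $U^{(c)}\subset R/(X)$ be the space of reductions modulo $z$ of the forms $F\in S_K/(X)$ of degree $m+e-c$ with $z^cF\in U$. Then $U^{(0)}=y^eW$ and $\dim U\le\sum_c\dim U^{(c)}$. The derivation
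$$E=a_1\p_{b_1}+a_2\p_{b_2}+\p_{b_3},$$
which rotates $H$ about $\ell$, satisfies $Ez=y$ and $Ey=EX=0$. Hence it preserves $V$ and $U$. Since $E^c(z^cF)\equiv c!\,y^cF$ modulo $z$, we obtain
$$y^c\,U^{(c)}\subset U^{(0)}=y^eW.$$

Recall that $y$ is not a zero divisor on $R/(X)$. For $c<e$ we get $\dim U^{(c)}\le\dim W$. For $c=e+j$ with $j\ge0$ we get $y^jU^{(e+j)}\subset W$, and $W\cap(y^k)=0$ by Proposition~\ref{split}(a). Thus $U^{(e+j)}=0$ for $j\ge k$, while for $j<k$ it embeds in one graded piece of $R/(X,y^{k-j})$. That ring is filtered by $k-j$ shifted copies of $B/(P)$, so its graded pieces have dimension at most $e(k-j)$. Adding up,
\begin{equation}\label{upper}
\dim U\le e\dim W+e\binom{k+1}{2}.
\end{equation}
By (\ref{lower}) and (\ref{upper}),
$$\dim\bigl(J_m\cap(X)\bigr)=\dim J_m-\dim W\le\binom{k+1}{2},$$
contrary to Proposition~\ref{split}(b).
\done

\head{Proof of Theorem~\ref{main}.}
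Let $0\le i<s_k$. Then $\mu_i(k)\ge1$, and Borel-fixedness gives $\mu_{i+1}(k)\le\mu_i(k)-1$.

Suppose that $\mu_i(k)\ge\mu_{i+1}(k)+3$. Then $I_C$ satisfies $(*)$ with $e=i+1$ and $n=\mu_{i+1}(k)$. Since $I_C$ is prime, Proposition~\ref{count} shows that it contains the nonzero form $X$ of degree $i+1$. Hence
$$s_0\le i+1\le s_k\le s_0,$$
so $i=s_k-1$ and $s_k=s_0$. In every other case, then, $\mu_i(k)\le\mu_{i+1}(k)+2$. For $i<s_k-1$ this is the first assertion. For $i=s_k-1$ and $s_k<s_0$ it is the second, because $\mu_{s_k}(k)=0$.
\done

\section{Further Consequences}

\subsection{Ideals which are not prime}

Primality entered only in the last lines of Section 1. For an arbitrary ideal, Proposition~\ref{count} reads as follows.

\begin{theorem}
If a homogeneous ideal $I\subset S$ satisfies $(*)$, then some associated prime of $I$ contains a nonzero form of degree $e$.
\end{theorem}

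For instance, if no component of a reduced curve lies on a surface of degree $e$, then its invariants satisfy $\mu_{e-1}(k)\le\mu_e(k)+2$ for all $k$.

\subsection{The general plane section}

For large $k$, the first assertion of Theorem~\ref{main} becomes Theorem~\ref{GP}. Together with the second it gives Laudal's lifting lemma ([L]).

\begin{corollary}[Laudal]
Let $C$ be as in Theorem~\ref{main}, and let $s$ be the least degree of a plane curve containing its general plane section. If $\deg C>s(s+1)$, then $C$ lies on a surface of degree $s$.
\end{corollary}

\head{Proof.}
If $s<s_0$, Theorem~\ref{main} for large $k$ gives $\lambda_i\le2(s-i)$ for $0\le i<s$. Then $\deg C=\sum_i\lambda_i\le s(s+1)$.
\done

\section*{References}

\noindent{\bf [A1]} M. Amasaki, {\it Verification of the connectedness of space curve invariants for a special case}, Comm. Algebra 32 (2004), 3739--3744.

\smallskip\noindent{\bf [A2]} M. Amasaki, {\it Inequalities satisfied by the basic sequence of an integral curve in $\pthree$}, arXiv:math/0504131.

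\smallskip\noindent{\bf [AT]} A. Alzati, A. Tortora, {\it Monomial invariants in codimension two}, arXiv:math/0310376.

\smallskip\noindent{\bf [C]} M. Cook, {\it The connectedness of space curve invariants}, arXiv:alg-geom/9401009; Compositio Math. 111 (1998), 221--244. Numbering refers to the arXiv version.

\smallskip\noindent{\bf [DS]} W. Decker, F.-O. Schreyer, {\it Non-general type surfaces in $\mathbf{P}^4$: some remarks on bounds and constructions}, J. Symbolic Comput. 29 (2000), 545--583.

\smallskip\noindent{\bf [Ei]} D. Eisenbud, {\it Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Math. 150, Springer, 1995.

\smallskip\noindent{\bf [F]} G. Fl\o ystad, {\it A property deducible from the generic initial ideal}, arXiv:alg-geom/9708020.

\smallskip\noindent{\bf [Ga]} A. Galligo, {\it \`A propos du th\'eor\`eme de pr\'eparation de Weierstrass}, Lecture Notes in Math. 409, Springer (1974), 543--579.

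\smallskip\noindent{\bf [GP]} L. Gruson, C. Peskine, {\it Genre des courbes de l'espace projectif}, Lecture Notes in Math. 687, Springer (1978), 31--59.

\smallskip\noindent{\bf [L]} O. A. Laudal, {\it A generalized trisecant lemma}, Lecture Notes in Math. 687, Springer (1978), 112--149.

\smallskip\noindent{\bf [S]} R. Strano, {\it Sulle sezioni iperpiane delle curve}, Rend. Sem. Mat. Fis. Milano 57 (1987), 125--134.

\end{document}
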